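\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{intro:main}{Theorem \ref{thm:main}}
\newtheorem*{intro:bilip}{Corollary \ref{cor:bilip}}
\newtheorem*{intro:edge}{Theorem \ref{thm:edge}}
\newtheorem*{intro:sharp}{Proposition \ref{prop:sharp}}
\newtheorem*{intro:cones}{Corollary \ref{cor:cones}}
\newtheorem*{intro:vc}{Corollary \ref{cor:vc}}
\newtheorem*{cite:dilworth}{Theorem, \cite{Dilworth}}
\newtheorem*{cite:cubes}{Theorem, \cite[\S1, Lemma 3.1]{Wright}, \cite[Theorem 2.5]{AOS}}
\newtheorem*{cite:median}{Theorem, \cite{Bowditch}}
\newtheorem*{cite:lgv}{Lemma, \cite{Lindstrom,GV}}
\newtheorem*{cite:warren}{Theorem, \cite{Warren}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
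\newtheorem{eg}[thm]{Example}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Bb}{\mathscr{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tri}{tri}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}

\title{Embedding Cube Complexes into Euclidean Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This paper shows that a single Euclidean building of dimension $n$ contains every countable CAT(0) cube complex of dimension $n$.
Triangulated from a base vertex, such a complex embeds in the Bruhat--Tits building of $\PGL_{n+1}(F)$, isometrically on $1$-skeleta, for every discretely valued field $F$ with infinite residue field.
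The dimension is optimal, and the hypothesis on the residue field cannot be dropped.
The original edge metric is realized exactly in a building whose dimension depends only on $n$, although finite products of trees are known not to suffice.
One application embeds separable median spaces of rank $n$ into the asymptotic cones of $\PGL_{n+1}(\R)$.
Another bounds the VC-dimension of balls in a cube complex in terms of its dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A space of nonpositive curvature is often studied by placing it inside a model space with many symmetries.
For instance, every countable tree lies in the regular tree of countable degree.
The customary models for CAT(0) cube complexes are products of trees.
Each interval in an $n$-dimensional complex embeds isometrically in $\Z^n$ \cite{BCGNW}.
The standard complex of a right-angled Artin group embeds isometrically in a product of $m$ trees whenever its defining graph is $m$-colourable.

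The difficulty in general is that the coordinates on different intervals do not fit together.
An isometric embedding into a product of $m$ trees amounts to an $m$-colouring of the hyperplanes in which crossing hyperplanes get different colours.
Chepoi and Hagen found a complex of bounded degree and dimension five for which no $m$ suffices \cite{CH}, and Davies and Petyt found one of dimension two \cite{DP}.
Cubical targets of the same dimension remain restrictive up to quasi-isometry.
Under branching conditions, a quasi-isometric embedding of a right-angled Artin group into such a target forces its extension graph to appear at infinity \cite{BBP1,BBP2}.

Products of trees, however, are only the simplest Euclidean buildings, and irreducible targets are known to be more accommodating.
Fisher and Whyte embedded a product of $n$ hyperbolic planes quasi-isometrically in the symmetric space of $\PGL_{n+1}(\R)$ \cite{FW}.
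Bensaid and Nguyen embedded a product of $n$ trivalent trees in every thick $n$-dimensional Euclidean building with cocompact affine Weyl group \cite{BN}.
These two lines of work leave the following problem.
\textit{Does some Euclidean building contain all CAT(0) cube complexes of dimension $n$, and can that building have dimension $n$?}
We have not seen the problem stated in print in this form.
The only general positive results in equal dimension that we know of pass through products of trees or of hyperbolic planes.

\subsection{Embeddings}
Both parts of the problem have affirmative answers.
Write $\Bb_n(F)$ for the $n$-dimensional Bruhat--Tits building of $\PGL_{n+1}(F)$, where $F$ is a discretely valued field.
Call $F$ \textit{large for} a cube complex $X$ if its residue field is infinite and has at least as many elements as $X$ has hyperplanes.
For example, $\Q(t)$ and the maximal unramified extension of $\Q_p$ are large for every countable complex.
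A base vertex determines a triangulation $\tri X$ with the same vertices as $X$ [\S\ref{sec:cubical}].

\begin{intro:main}
Let $X$ be a CAT(0) cube complex of dimension at most $n$, and let $F$ be large for $X$.
Then $\tri X$ embeds as a full subcomplex of $\Bb_n(F)$, isometrically on $1$-skeleta.
\end{intro:main}

\begin{intro:bilip}
This embedding is bi-Lipschitz for the CAT(0) metrics, with a constant depending only on $n$.
\end{intro:bilip}

Thus all groups acting geometrically on $n$-dimensional CAT(0) cube complexes embed quasi-isometrically in the one building $\Bb_n(\Q(t))$.
These include all right-angled Artin groups of clique number $n$, whatever their chromatic numbers.
No building of smaller dimension will do [Example \ref{eg:optimal}].
The counterexamples in \cite{CH,DP} concern the edge metric of $X$ itself, and a building realizes that metric as well.

\begin{intro:edge}
For $X$ and $F$ as above, the $1$-skeleton of $X$ embeds isometrically in the $1$-skeleton of $\Bb_m(F)$, where $m=\binom{2n}{n}-1$.
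\end{intro:edge}

The targets are not locally finite.
For isometric embeddings in equal dimension, this is unavoidable even when $X$ has bounded degree.

\begin{intro:sharp}
There is a CAT(0) square complex $X$ of degree five such that the $1$-skeleton of $\tri X$ embeds isometrically in that of $\Bb_2(F)$ if and only if $F$ has infinite residue field.
\end{intro:sharp}

The embeddings are given by explicit matrices, so their entries can be evaluated at small real numbers.
Two applications follow.
The first concerns the continuous analogues of cube complexes.

\begin{intro:cones}
Every separable median metric space of rank at most $n$ admits a bi-Lipschitz embedding into every asymptotic cone of $\PGL_{n+1}(E)$, for every local field $E$.
\end{intro:cones}

The second needs exact distances.
A bound for $n\leqslant2$ follows from the compression schemes of \cite{CCMRV}, and we know of no earlier bound for general $n$.

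\begin{intro:vc}
The balls in the $1$-skeleton of an $n$-dimensional CAT(0) cube complex form a family of VC-dimension $O(n^2\log(n+1))$.
\end{intro:vc}

\subsection{Intuition}
It is tempting to build an embedding by local extension, one cube after another.
But the position of one cube can be constrained by unboundedly many distant cubes [Proposition \ref{prop:sharp}].
Krishnan faces a comparable failure of local extension in directed topology \cite{Krishnan}.
He treats cubes as Boolean intervals in finite distributive lattices, and he admits only constructions natural enough to be performed on all cells simultaneously.
Each verification then takes place in a single lattice through which the relevant data factor.
We follow him in asking for naturality, and one application uses his order-theoretic view of subdivision.
We do not use his theorems.

A base vertex partially orders the hyperplanes of $X$, and each vertex becomes a finite down-set of width at most $n$.
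Any two vertices lie in a common finite distributive lattice of down-sets.
So we look for a construction on down-sets that is compatible with all inclusions.
Dilworth's theorem splits each vertex into $n$ chains, but these splittings are not compatible with inclusions.
We replace them by a vector for each hyperplane, namely $t^{-1}$ times a generic combination of the vectors of all lower hyperplanes [Definition \ref{defn:linearization}].
These vectors involve no choice of chains, yet their determinants detect the best choice in every down-set [Lemma \ref{lem:volumes}].
With $n+1$ coordinates, $n$ chains exhaust one vertex and a spare chain measures its distance to another [Proposition \ref{prop:distances}].

The use of generic determinants to count disjoint paths is due to Lindstr\"om \cite{Lindstrom}.
Saks and Gansner showed that a generic nilpotent matrix supported on a poset detects the largest unions of chains \cite{Saks,Gansner}, and Lemma \ref{lem:volumes} is a variant of their theorem.
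A similar device serves many receivers at once in network coding \cite{KM}.
The new points here are that one family of vectors serves a whole cube complex, and that it computes the distances between all pairs of vertices.

\subsection{Setting}
Cube complexes need not be locally finite or countable, and they carry no group action.
The field $F$ need not be complete and can have any characteristic.
The embeddings depend on the base vertex.
Our results do not contain those of \cite{FW,BN}, whose targets can be locally compact.
In particular, we do not decide whether every cubulated group embeds quasi-isometrically in a locally compact building or symmetric space of the corresponding rank.

\subsection{Organization}
Notation is collected in \S\ref{sec:conventions}.
Cube complexes, buildings and median spaces are recalled in \S\ref{sec:spaces}.
The main construction is given in \S\ref{sec:linearization}, and the results above are proven in \S\ref{sec:embeddings}.
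Remaining questions are discussed in \S\ref{sec:conclusion}.
Two elementary lemmas, on generic coefficients and on simplicial metrics, are proven in Appendices \S\ref{sec:generic} and \S\ref{sec:metrics}.

\section{Conventions}\label{sec:conventions}
Throughout, $n$ and $N$ are positive integers.
Graphs carry their path metrics with edges of length one.

\subsubsection{Posets}
A \textit{down-set} in a poset contains every element below any of its elements.
A poset $P$ is \textit{lower finite} if each element has finitely many elements below it.
Write $\Dd(P)$ for the distributive lattice of finite down-sets in $P$.
For a finite poset $I$, write $\wid I$ for the largest size of an antichain and $\hgt I$ for the largest size of a chain, so that $\hgt\varnothing=0$.
Write $c_N(I)$ for the largest size of a union of $N$ chains, where chains may be empty.

\begin{cite:dilworth}
A finite poset $I$ is a disjoint union of $\wid I$ chains.
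\end{cite:dilworth}

Hence $c_N(I)=|I|$ if $\wid I\leqslant N$, and $|I|\leqslant\wid I\cdot\hgt I$.

\subsubsection{Valuations}
Let $F$ be a field with a discrete valuation $\val$, valuation ring $\Oo$, uniformizer $t$ and residue field $k=\Oo/t\Oo$.
An \textit{$\Oo$-lattice} in a finite-dimensional vector space over $F$ is the $\Oo$-span of a basis.
The word \textit{lattice} alone has its order-theoretic meaning.
For $\Oo$-lattices $L,M$ in $F^N$, let
\begin{align*}
\vol L&=\max\{-\val\det(w_1,\ldots,w_N)\mid w_1,\ldots,w_N\in L\},\\
\delta(L,M)&=\min\{j\in\Z\mid t^jL\subset M\}.
\end{align*}
The tuples attaining the maximum are exactly the $\Oo$-bases of $L$.
By multilinearity, such a tuple can be found in any spanning set of $L$.
If $L\subset M$, then $M/L$ has length $\vol M-\vol L$.

\subsubsection{Constructions}
The following notation is introduced later.
\begin{center}
\begin{tabular}{rll}
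$P_X$, $I_x$ & poset of hyperplanes, down-set of a vertex & \S\ref{sec:cubical}\\
$\tri$ & triangulation & \S\ref{sec:cubical}\\
$\Bb_n(F)$ & Bruhat--Tits building & \S\ref{sec:linear}\\
$\sd_w$ & weighted subdivision & \S\ref{sec:continuous}\\
$v_h$, $\Lambda$ & generic vectors, linearization & \S\ref{sec:definition}
\end{tabular}
\end{center}

\section{Spaces}\label{sec:spaces}
This section describes the domains and the targets of our embeddings in order-theoretic terms.
None of it is new.

\subsection{Cubical}\label{sec:cubical}
Fix a CAT(0) cube complex $X$ with base vertex $o$, and write $d$ for the metric on its $1$-skeleton.
For a hyperplane $h$, let $h^+$ be the halfspace not containing $o$.
Let $P_X$ be the set of hyperplanes, with $g<h$ if $h^+\subsetneq g^+$.
Call $g,h$ \textit{opposite} if $g^+\cap h^+=\varnothing$.
For a vertex $x$, let $I_x$ be the set of hyperplanes separating $o$ from $x$.

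\begin{cite:cubes}
The following hold.
\begin{enumerate}
\item The rule $x\mapsto I_x$ is a bijection from the vertices of $X$ to the finite down-sets in $P_X$ containing no opposite pair, and $d(x,y)=|I_x\setminus I_y|+|I_y\setminus I_x|$.
\item The cubes of $X$ are the Boolean intervals $[I_x\setminus A,I_x]$, where $A$ is a set of maximal elements of $I_x$.
\item Hyperplanes that are neither comparable nor opposite cross, and at most $\dim X$ hyperplanes cross pairwise.
\end{enumerate}
\end{cite:cubes}

In particular, $P_X$ is lower finite and every down-set contained in $I_x$ is a vertex.
If $\dim X\leqslant n$, then
\begin{equation}\label{eqn:widths}
\wid I_x\leqslant n,\qquad\wid(I_x\cup I_y)\leqslant2n
\end{equation}
for all vertices $x,y$.
The set $I_x\cup I_y$ need not be a vertex, but both $I_x$ and $I_y$ lie in the finite distributive lattice $\Dd(I_x\cup I_y)$.

Let $\tri X$ be the subdivision of $X$ whose simplices are the chains of vertices lying in a common cube.
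It is a flag complex.
Two vertices are adjacent in it exactly when one of $I_x,I_y$ contains the other and their difference is a non-empty antichain.
Write $d_\triangle$ for the metric on its $1$-skeleton.

\begin{lem}\label{lem:peeling}
For vertices $x,y$, there is an edge path in $\tri X$ of length $\hgt(I_x\setminus I_y)$ descending from $I_x$ to $I_x\cap I_y$.
Hence
$$d_\triangle(x,y)\leqslant\hgt(I_x\setminus I_y)+\hgt(I_y\setminus I_x).$$
\end{lem}
\begin{proof}
The maximal elements of $I_x\setminus I_y$ form an antichain, and they are maximal in $I_x$ because $I_y$ is a down-set.
If there are any, deleting them gives an adjacent vertex and lowers $\hgt(I_x\setminus I_y)$ by one.
Repeat.
\end{proof}

\subsection{Linear}\label{sec:linear}
The building $\Bb_n(F)$ is the following flag complex of dimension $n$ (e.g. \cite[\S6.9]{AB}).
Its vertices are the homothety classes $[L]$ of $\Oo$-lattices in $F^{n+1}$.
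Two distinct classes are adjacent if they have representatives with $L\subset M\subset t^{-1}L$.

\begin{lem}\label{lem:building.distance}
The distance from $[L]$ to $[M]$ in the $1$-skeleton of $\Bb_n(F)$ is
$$\delta(L,M)+\delta(M,L).$$
\end{lem}
\begin{proof}
Call this sum $r$.
It depends only on the two classes, satisfies the triangle inequality, and is at most $1$ on adjacent classes.
So $r$ is at most the distance.
Conversely, rescale so that $\delta(L,M)=0$, whence $t^rM\subset L\subset M$.
The classes $[L+t^jM]$ for $0\leqslant j\leqslant r$ run from $[M]$ to $[L]$, and consecutive ones are equal or adjacent.
\end{proof}

\subsection{Continuous}\label{sec:continuous}
A metric space is \textit{median} if, for any three points, exactly one point lies metrically between each two of them.
It has \textit{rank at most $n$} if it has no median subalgebra isomorphic to $\{0,1\}^{n+1}$.
We need only the following standard description of its finite subsets.

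\begin{cite:median}
Each finite subset of a median metric space of rank at most $n$ lies in a finite median subalgebra.
This subalgebra is the vertex set of a finite CAT(0) cube complex of dimension at most $n$.
There are positive weights on the hyperplanes such that the distance between two vertices is the total weight of the hyperplanes separating them.
\end{cite:median}

Integer weights can be absorbed into the poset.
For a poset $P$ and a function $w$ from $P$ to the positive integers, let
$$\sd_wP=\{(h,i)\mid h\in P,\ 1\leqslant i\leqslant w(h)\},$$
with $(g,i)<(h,j)$ if $g<h$, or if $g=h$ and $i<j$.
Each finite down-set $I$ in $P$ gives a down-set $\sd_wI$ in $\sd_wP$ of the same width, and
\begin{equation}\label{eqn:subdivision}
|\sd_wI\setminus\sd_wJ|=\sum_{h\in I\setminus J}w(h).
\end{equation}

\begin{eg}
If $P$ is an antichain of size $n$ and $w$ has constant value $m$, then $\Dd(P)=\{0,1\}^n$ and $\Dd(\sd_wP)=\{0,\ldots,m\}^n$.
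This is the edgewise subdivision of a cube as it is encoded in \cite{Krishnan}.
\end{eg}

\section{Linearization}\label{sec:linearization}
We now turn down-sets into $\Oo$-lattices.
Cube complexes appear in this section only in examples.

\subsection{Definition}\label{sec:definition}
Fix a lower finite poset $P$ and an integer $N$.
Let $P_N$ be obtained from $P$ by adjoining pairwise incomparable elements $e_1,\ldots,e_N$, each below every element of $P$.
For $I\in\Dd(P)$, let $I_N=I\cup\{e_1,\ldots,e_N\}$.

A \textit{signed polynomial} is a non-empty finite sum of distinct square-free monomials, each with coefficient $1$ or $-1$.
A family of elements of $\Oo$ is \textit{generic} if every signed polynomial in its members is a unit.
Fix a generic family $(a_{gh})$ indexed by the pairs $g<h$ in $P_N$.
One exists whenever $k$ is infinite and $|P|\leqslant|k|$ [Lemma \ref{lem:generic}].

\begin{defn}\label{defn:linearization}
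Let $v_{e_1},\ldots,v_{e_N}$ be the standard basis of $F^N$.
For $h\in P$, define recursively
$$v_h=t^{-1}\sum_{g\in P_N,\ g<h}a_{gh}v_g.$$
The \textit{linearization} of $I\in\Dd(P)$ is the $\Oo$-lattice
$$\Lambda(I)=\sum_{g\in I_N}\Oo v_g\subset F^N.$$
\end{defn}

The vector $v_h$ depends only on the coefficients indexed by pairs at or below $h$.
So the construction is compatible with restriction to any down-set of $P$.
Moreover, $\Lambda(\varnothing)=\Oo^N$ and
\begin{equation}\label{eqn:joins}
\Lambda(I\cup J)=\Lambda(I)+\Lambda(J).
\end{equation}

\subsection{Examples}

\begin{eg}
Let $X$ consist of five squares arranged cyclically around $o$.
Its hyperplanes cannot be $2$-coloured, so $X$ does not embed isometrically in a product of two trees.
For $N=3$, the five vectors $tv_h$ reduce to five points in general position in the projective plane over $k$.
The five squares correspond to the sides of the resulting pentagon.
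\end{eg}

\begin{eg}
Take the $a_{gh}$ to be indeterminates and $F=\Q(a_{gh})(t)$.
An automorphism $\gamma$ of $P$ permutes the indeterminates and so acts semilinearly on $F^N$.
By induction $\gamma v_h=v_{\gamma h}$, and hence $\gamma\Lambda(I)=\Lambda(\gamma I)$.
For this field, the embeddings below are therefore equivariant under the stabilizer of the base vertex.
\end{eg}

\subsection{Distances}
We use the following form of the Lindstr\"om--Gessel--Viennot lemma.

\begin{cite:lgv}
Consider a finite acyclic directed graph with edges weighted in a commutative ring, and weight each path by the product of its edge weights.
Fix distinct vertices $e_1,\ldots,e_N$ and distinct vertices $s_1,\ldots,s_N$.
Let $m_{ij}$ be the total weight of the paths from $e_i$ to $s_j$, where paths of length zero are allowed.
Then $\det(m_{ij})$ is the sum, over all permutations $\sigma$ and all systems of vertex-disjoint paths from $e_i$ to $s_{\sigma(i)}$, of the sign of $\sigma$ times the product of the path weights.
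\end{cite:lgv}

A \textit{linkage} is a family of $N$ disjoint finite chains in $P_N$, the $i$th of which has minimum $e_i$.
Its \textit{ends} are the maxima of these chains.
Its \textit{size} is the number of elements of $P$ that it contains.

\begin{lem}\label{lem:determinants}
For distinct $s_1,\ldots,s_N\in P_N$, the number
$$-\val\det(v_{s_1},\ldots,v_{s_N})$$
is the largest size of a linkage with ends $s_1,\ldots,s_N$ in some order.
The determinant vanishes if there is no such linkage.
\end{lem}
\begin{proof}
Consider the directed graph on the finite down-set generated by the $e_i$ and the $s_j$, with an edge $g\to h$ of weight $t^{-1}a_{gh}$ for each $g<h$.
By the recursion, the $i$th coordinate of $v_s$ is the total weight of the paths from $e_i$ to $s$.
Vertex-disjoint systems of paths are linkages, and a linkage of size $r$ has $r$ edges.
The determinant is therefore $\sum_rt^{-r}f_r(a)$, where $f_r$ is a sum of signed monomials, one for each linkage of size $r$ with the given ends.
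The monomial of a linkage is square-free and determines its edges, hence the linkage itself.
So $f_r$ is a signed polynomial whenever such a linkage exists, and then $f_r(a)$ is a unit.
The largest such $r$ gives the valuation.
\end{proof}

\begin{lem}\label{lem:volumes}
For each $I\in\Dd(P)$,
$$\vol\Lambda(I)=c_N(I).$$
If $\wid I\leqslant m\leqslant N$, then $\Lambda(I)/\Lambda(\varnothing)$ is generated by $m$ elements.
\end{lem}
\begin{proof}
A linkage with ends in $I_N$ lies in $I_N$, so its size is at most $c_N(I)$.
Conversely, any $N$ chains in $I$ can be made disjoint without changing their union, and adjoining the $e_i$ turns them into a linkage.
The first claim follows [Lemma \ref{lem:determinants}].

Suppose $\wid I\leqslant m\leqslant N$.
Dilworth's theorem gives a linkage of size $|I|$ in $I_N$ whose last $N-m$ chains are the singletons $\{e_{m+1}\},\ldots,\{e_N\}$.
The vectors at its ends attain the volume of $\Lambda(I)$, so they form an $\Oo$-basis.
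At least $N-m$ of them lie in $\Lambda(\varnothing)$.
\end{proof}

The next proposition is the heart of the paper.
It places no restriction on the width of $I\cup J$, which may well exceed $N$.

\begin{prop}\label{prop:distances}
For all $I,J\in\Dd(P)$ with $\wid J\leqslant N-1$,
$$\delta(\Lambda(I),\Lambda(J))=\hgt(I\setminus J).$$
\end{prop}
\begin{proof}
Let $r=\hgt(I\setminus J)$.

\vspace{.05in}
\textit{upper bound}:
For $h\in I\setminus J$, let $r(h)$ be the largest size of a chain in $I\setminus J$ with maximum $h$.
Let $r(g)=0$ for $g\in J_N$.
We show by induction that $t^{r(g)}v_g\in\Lambda(J)$ for all $g\in I_N$.
This is clear for $g\in J_N$.
If $h\in I\setminus J$, then every $g<h$ lies in $I_N$ and satisfies $r(g)\leqslant r(h)-1$.
Hence
$$t^{r(h)}v_h=\sum_{g<h}a_{gh}t^{r(h)-1}v_g\in\Lambda(J).$$
Thus $t^r\Lambda(I)\subset\Lambda(J)$.

\vspace{.05in}
\textit{lower bound}:
Partition $J$ into $N-1$ chains, some possibly empty, and adjoin $e_1,\ldots,e_{N-1}$ to them.
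Let $s_1,\ldots,s_{N-1}\in J_N$ be their maxima.
Adjoin $e_N$ to a chain of size $r$ in $I\setminus J$, and let $s\in I_N$ be the maximum of the result.
These $N$ chains form a linkage of size $|J|+r$.
Therefore [Lemma \ref{lem:determinants}]
$$-\val\det(v_{s_1},\ldots,v_{s_{N-1}},v_s)\geqslant|J|+r.$$
Suppose $t^j\Lambda(I)\subset\Lambda(J)$.
Then $v_{s_1},\ldots,v_{s_{N-1}},t^jv_s$ all lie in $\Lambda(J)$, which has volume $|J|$ [Lemma \ref{lem:volumes}].
So $|J|+r-j\leqslant|J|$, that is, $j\geqslant r$.
\end{proof}

\section{Embeddings}\label{sec:embeddings}
We apply linearization to $P_X$, first with $N=n+1$ and then with $N=2n$.
We then show that the residue field must be infinite and derive the applications.

\subsection{Triangulated}

\begin{thm}\label{thm:main}
Let $X$ be a CAT(0) cube complex of dimension at most $n$, and let $F$ be large for $X$.
Then $\tri X$ embeds as a full subcomplex of $\Bb_n(F)$, isometrically on $1$-skeleta.
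\end{thm}
\begin{proof}
Take $P=P_X$ and $N=n+1$, and let $\phi(x)=[\Lambda(I_x)]$.
Each $I_x$ has width at most $N-1$ by (\ref{eqn:widths}).
So the distance from $\phi(x)$ to $\phi(y)$ is
\begin{equation}\label{eqn:heights}
\hgt(I_x\setminus I_y)+\hgt(I_y\setminus I_x)
\end{equation}
[Lemma \ref{lem:building.distance} and Proposition \ref{prop:distances}].
This number is $0$ exactly when $x=y$, and it is $1$ exactly when $x,y$ are adjacent in $\tri X$.
Both complexes are flag, so $\phi$ is an isomorphism onto a full subcomplex.
A simplicial map does not increase distances, so (\ref{eqn:heights}) is at most $d_\triangle(x,y)$.
It is also at least $d_\triangle(x,y)$ [Lemma \ref{lem:peeling}].
\end{proof}

The proof shows that $d_\triangle$ is given by (\ref{eqn:heights}).
Hence $d_\triangle\leqslant d\leqslant n\,d_\triangle$.

\begin{cor}\label{cor:bilip}
The embedding in Theorem \ref{thm:main} is bi-Lipschitz for the CAT(0) metrics on $X$ and $\Bb_n(F)$, with a constant depending only on $n$.
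\end{cor}
\begin{proof}
For fixed $n$, the simplices of $\tri X$ and of $\Bb_n(F)$ have finitely many shapes.
Making them all regular changes the two path metrics by factors depending only on $n$.
Now apply Lemma \ref{lem:metrics}.
\end{proof}

\begin{eg}\label{eg:optimal}
An $m$-dimensional Euclidean building has asymptotic dimension at most $m$ \cite{LS}, and $\Z^n$ has asymptotic dimension $n$.
So the standard cubulation of $\R^n$ does not embed in a Euclidean building of dimension less than $n$, even quasi-isometrically.
\end{eg}

\begin{eg}
A finite complex needs only finitely many generic coefficients.
Its triangulation therefore embeds as above in $\Bb_n(\Q_p)$ for all sufficiently large primes $p$ [Lemma \ref{lem:generic}].
\end{eg}

\subsection{Cubical}
With $2n$ coordinates, volumes count all hyperplanes separating two vertices.
An exterior power converts these volumes into distances.

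\begin{thm}\label{thm:edge}
Let $X$ be a CAT(0) cube complex of dimension at most $n$, and let $F$ be large for $X$.
Then the $1$-skeleton of $X$ embeds isometrically in the $1$-skeleton of $\Bb_m(F)$, where $m=\binom{2n}{n}-1$.
\end{thm}
\begin{proof}
Take $P=P_X$ and $N=2n$.
Send $x$ to the class of the $\Oo$-lattice $\bigwedge^n\Lambda(I_x)$ in $\bigwedge^nF^{2n}\cong F^{m+1}$.
Fix vertices $x,y$, and let $L=\Lambda(I_x)$ and $M=\Lambda(I_y)$.
It suffices to show that
$$\delta\left(\textstyle\bigwedge^nL,\bigwedge^nM\right)=|I_x\setminus I_y|$$
[Lemma \ref{lem:building.distance}].

By the elementary divisor theorem, there are a basis $f_1,\ldots,f_{2n}$ of $M$ and integers $j_1\geqslant\cdots\geqslant j_{2n}$ such that the vectors $t^{-j_i}f_i$ form a basis of $L$.
The left side above is then $j_1+\cdots+j_n$.
The module
$$(L+M)/M\cong\bigoplus_{j_i>0}\Oo/t^{j_i}\Oo$$
is a quotient of $L/\Lambda(\varnothing)$, so it is generated by $n$ elements [Lemma \ref{lem:volumes}].
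Hence at most $n$ of the $j_i$ are positive.
By symmetry, at most $n$ are negative.
So $j_n\geqslant0\geqslant j_{n+1}$, and $j_1+\cdots+j_n$ is the length of $(L+M)/M$.
By (\ref{eqn:widths}), (\ref{eqn:joins}) and Lemma \ref{lem:volumes}, that length is
$$\vol\Lambda(I_x\cup I_y)-\vol\Lambda(I_y)=|I_x\cup I_y|-|I_y|=|I_x\setminus I_y|.\qedhere$$
\end{proof}

\subsection{Sharpness}
Trees of infinite degree obviously need an infinite residue field.
The following complex needs one for a less local reason.

\begin{prop}\label{prop:sharp}
There is a CAT(0) square complex $X$ of degree five such that the $1$-skeleton of $\tri X$ embeds isometrically in that of $\Bb_2(F)$ if and only if $F$ has infinite residue field.
\end{prop}
\begin{proof}
Start with the strip $[0,\infty)\times[0,1]$, based at $o=(0,0)$.
For each $i\geqslant1$, glue on a new square along the edge $[i-1,i]\times\{0\}$.
The result $X$ is contractible and its links are trees, so it is CAT(0).
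Let $h_i$ be the hyperplane dual to the $i$th glued edge, and let $b_i$ be the other hyperplane of the $i$th new square.
Then $h_1<h_2<\cdots$, and $b_i$ crosses $h_i$ and lies above $h_1,\ldots,h_{i-1}$.
Define vertices $x_i,y_i$ by
$$I_{x_i}=\{h_1,\ldots,h_i\},\qquad I_{y_i}=\{h_1,\ldots,h_i,b_i\}.$$
An embedding exists if $k$ is infinite [Theorem \ref{thm:main}].
Conversely, let $\phi$ be an isometric embedding of $1$-skeleta.

\vspace{.05in}
\textit{choosing representatives}:
The \textit{type} of a class $[L]$ is $\vol L$ modulo $3$.
Adjacent classes have different types.
So in each triangulated square, the two middle vertices receive the one type not taken by the bottom and top vertices.
Hence the four sides, directed away from $o$, all change the type by the same amount $\pm1$.
Every edge of $X$ lies in a square, and any two squares are joined by a sequence of squares sharing edges.
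So this amount is the same for all edges.
Passing to dual $\Oo$-lattices preserves distances and negates types, so we may take it to be $1$.

Fix $L_o\in\phi(o)$.
For each vertex $x$, let $L_x\in\phi(x)$ be the representative of volume $\vol L_o+|I_x|$.
Suppose $x,y$ are adjacent in $\tri X$ and $I_x\subset I_y$.
Some representative of $\phi(y)$ lies strictly between $L_x$ and $t^{-1}L_x$.
Its volume exceeds $\vol L_x$ by $1$ or $2$, and this excess is congruent modulo $3$ to $|I_y\setminus I_x|\in\{1,2\}$.
So it is $L_y$, and $L_x\subset L_y\subset t^{-1}L_x$.
It follows that $\delta(L_x,L_y)\leqslant\hgt(I_x\setminus I_y)$ for all vertices $x,y$ [Lemma \ref{lem:peeling}].
Since $\phi$ is isometric and $d_\triangle$ is given by (\ref{eqn:heights}), we get
\begin{equation}\label{eqn:forced}
\delta(L_x,L_y)=\hgt(I_x\setminus I_y).
\end{equation}

\vspace{.05in}
\textit{counting submodules}:
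By (\ref{eqn:forced}), the module $L_{x_i}/L_o$ has length $i$ and is not killed by $t^{i-1}$, so it is cyclic.
The module $L_{y_i}/L_o$ has length $i+1$ and is killed by $t^i$, so it is not cyclic.
Comparing the kernels of $t$ on these two modules shows that
$$S_i=L_{y_i}\cap t^{-1}L_o$$
is not contained in $L_{x_i}$.
As $L_{y_i}/L_{x_i}$ is simple, $L_{y_i}=L_{x_i}+S_i$.

Suppose $S_i=S_j$ with $i<j$.
Then $L_{y_i}=L_{x_i}+S_j\subset L_{y_j}$.
This contradicts (\ref{eqn:forced}), because $I_{y_i}\setminus I_{y_j}=\{b_i\}$.
So the $S_i/L_o$ are infinitely many distinct subspaces of $t^{-1}L_o/L_o\cong k^3$, and $k$ is infinite.
\end{proof}

\subsection{Applications}
Let $E$ be a local field, archimedean or not.
Define a left-invariant pseudometric on $\GL_{n+1}(E)$ by
$$\rho(g,h)=\log\left(\|g^{-1}h\|\,\|h^{-1}g\|\right).$$
Here $\|\cdot\|$ is the operator norm for the Euclidean or Hermitian norm if $E$ is archimedean, and for the supremum norm otherwise.
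The associated metric space $Z_n(E)$ is bi-Lipschitz to the symmetric space of $\PGL_{n+1}(E)$ in the first case, and to the vertex set of $\Bb_n(E)$ in the second.
By asymptotic cones of $\PGL_{n+1}(E)$ we mean those of $Z_n(E)$.

\begin{thm}\label{thm:finite}
Let $S$ be a finite subset of a median metric space $(Y,d_Y)$ of rank at most $n$, and let $0<\epsilon<1$.
For all sufficiently large $R$, there is a map $f:S\to Z_n(E)$ with
$$\frac{1-\epsilon}{n}\,R\,d_Y(x,y)\leqslant\rho(f(x),f(y))\leqslant(1+\epsilon)\,R\,d_Y(x,y).$$
\end{thm}
\begin{proof}
We may take $S$ to be the vertex set of a finite CAT(0) cube complex $X$ of dimension at most $n$, with hyperplane weights $\omega$ [\S\ref{sec:continuous}].
Choose positive integers $m$ and $w(h)$ such that $|w(h)/m-\omega(h)|\leqslant\epsilon\,\omega(h)/2$ for each hyperplane $h$.
Let $J_x=\sd_wI_x$ and
$$D(x,y)=\hgt(J_x\setminus J_y)+\hgt(J_y\setminus J_x).$$
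Each $J_x$ has width at most $n$.
So Dilworth's theorem and (\ref{eqn:subdivision}) give
$$\frac{1-\epsilon/2}{n}\,d_Y(x,y)\leqslant\frac{D(x,y)}{m}\leqslant(1+\epsilon/2)\,d_Y(x,y).$$

Linearize $\sd_wP_X$ with $N=n+1$ over $F=E(t)$, valued by the order of vanishing at $t=0$.
Let $g_x\in\GL_{n+1}(F)$ have as columns a basis of $\Lambda(J_x)$.
The least valuation of an entry of $g_y^{-1}g_x$ is $-\delta(\Lambda(J_x),\Lambda(J_y))$, which equals $-\hgt(J_x\setminus J_y)$ [Proposition \ref{prop:distances}].
For small non-zero $\tau\in E$, the matrices $g_x(\tau)$ are defined and invertible, and
$$\rho(g_x(\tau),g_y(\tau))=D(x,y)\log|\tau|^{-1}+O(1)\quad\text{as }\tau\to0.$$
Given a large $R$, choose $\tau$ with $m\log|\tau|^{-1}=R+O(1)$ and let $f(x)=g_x(\tau)$.
Since $S$ is finite, the bounded errors are absorbed once $R$ is large enough.
\end{proof}

\begin{cor}\label{cor:cones}
Every separable median metric space of rank at most $n$ admits a bi-Lipschitz embedding into every asymptotic cone of $\PGL_{n+1}(E)$, for every local field $E$.
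\end{cor}
\begin{proof}
Let $s_1,s_2,\ldots$ be a dense sequence.
Let $R_j$ be a threshold given by Theorem \ref{thm:finite} for $\{s_1,\ldots,s_j\}$ and $\epsilon=1/(j+1)$.
Consider a cone with scaling factors $r_i\to\infty$ and base points $z_i$.
For large $i$, let $j(i)$ be the largest $j\leqslant i$ with $R_j\leqslant r_i$, so that $j(i)\to\infty$.
Let $f_i$ be a map given by the theorem for $\{s_1,\ldots,s_{j(i)}\}$ and $R=r_i$, translated so that $f_i(s_1)=z_i$.
The $f_i$ define a map from the dense sequence to the cone that multiplies distances by factors in $[1/n,1]$.
It extends to the whole space because the cone is complete.
\end{proof}

The \textit{VC-dimension} of a family of subsets is the largest size of a finite set all of whose subsets are cut out by members of the family.
We use the following bound on sign patterns.

\begin{cite:warren}
If $m\geqslant p$, then $m$ real polynomials of degree at most $D$ in $p$ variables take at most $(4eDm/p)^p$ sign vectors having no zero entry.
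\end{cite:warren}

\begin{cor}\label{cor:vc}
Let $X$ be a CAT(0) cube complex of dimension at most $n$.
The balls in its $1$-skeleton, centred at vertices and of arbitrary radii, form a family of VC-dimension at most $2(2n^2+n+1)\log_2(16en)$.
\end{cor}
\begin{proof}
Suppose each subset of a set $S$ of $m$ vertices is cut out by a ball.
Fix $2^m$ such balls, with integer radii.
Let $P$ be the union of the $I_x$, where $x$ ranges over $S$ and the centres of these balls.
Linearize this finite poset with $N=2n$ over $\R(t)$.
Let $g_x$ have as columns a basis of $\Lambda(I_x)$, and let $G_x=g_xg_x^{\mathsf{T}}$.

By the Cauchy--Binet formula, $\det(G_x+G_y)$ is the sum of the squares of the maximal minors of the matrix $(g_x\ g_y)$.
Leading terms of real squares do not cancel.
So this determinant has a positive leading coefficient and valuation
$$-2\vol(\Lambda(I_x)+\Lambda(I_y))=-2|I_x\cup I_y|$$
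[Lemma \ref{lem:volumes}].
Likewise, $\det G_x$ has a positive leading coefficient and valuation $-2|I_x|$.
Hence, on evaluating at $t=\tau$,
$$\frac{\det(G_x+G_y)^2}{\det G_x\det G_y}\sim c_{xy}\,\tau^{-2d(x,y)}\quad\text{as }\tau\to0^+,$$
for constants $c_{xy}>0$.

Fix a sufficiently small $\tau>0$ and evaluate all matrices there.
For $y\in S$, consider
$$q_y(G,s)=\det(G+G_y)^2-s\det G_y,$$
a polynomial of degree at most $4n$ in the $p=2n^2+n+1$ variables given by a symmetric matrix $G$ and a scalar $s$.
For each chosen ball, with centre $x$ and radius $r$, the number $q_y(G_x,\tau^{-2r-1}\det G_x)$ is negative if $d(x,y)\leqslant r$ and positive otherwise.
So the $q_y$ take all $2^m$ sign vectors.
By Warren's theorem, $u=m/p$ satisfies $u<1$ or $2^u\leqslant16enu$.
Since $2^{u/2}\geqslant u$ for $u\geqslant4$, we conclude that $u\leqslant2\log_2(16en)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
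The obstructions to embedding a cube complex in a product of trees come from colouring its hyperplanes.
They disappear when colours are replaced by vectors in general position, and no extra dimensions are needed.
What is needed instead is an infinite supply of such vectors.

The natural next question is whether a finite supply suffices coarsely.
Does every $n$-dimensional right-angled Artin group, or every $n$-dimensional CAT(0) cube complex of bounded degree, embed quasi-isometrically in $\PGL_{n+1}(E)$ for a local field $E$?
We do not know.
Proposition \ref{prop:sharp} does not bear on this question, since the complex there is quasi-isometric to a ray.
Theorem \ref{thm:finite} shows that no finite configuration in an asymptotic cone can be an obstruction.
But its threshold for $R$ depends on the configuration, and a positive answer would require uniform control.

\appendix

\section{Generic coefficients}\label{sec:generic}
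Algebraically independent residues form a generic family.
Much smaller fields suffice, because only signed polynomials have to be avoided.

\begin{lem}\label{lem:generic}
There is a generic family in $\Oo$ indexed by a set $A$ in each of the following cases:
\begin{enumerate}
\item $k$ is infinite and $|A|\leqslant|k|$;
\item $A$ is finite and $|k|$ exceeds a bound depending only on $|A|$.
\end{enumerate}
\end{lem}
\begin{proof}
Well-order $A$ so that each element has fewer than $|A|$ predecessors.
Suppose a generic family has been chosen on the set $B$ of predecessors of $\alpha$.
A signed polynomial whose last variable is $T_\alpha$ has the form $f_0+T_\alpha f_1$.
Here $f_1$ is a signed polynomial in the variables indexed by $B$, and $f_0$ is such a polynomial or zero.
The value of $f_1$ is a unit, so $f_0+T_\alpha f_1$ excludes exactly one residue for $a_\alpha$.
The number of pairs $(f_0,f_1)$ is finite if $B$ is finite, and is $|B|$ otherwise.
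In both cases of the lemma it is less than $|k|$, so $a_\alpha$ can be chosen.
Each polynomial involves finitely many variables, so the resulting family is generic.
\end{proof}

\section{Simplicial metrics}\label{sec:metrics}
The following lemma passes from vertices to arbitrary points.
Nearby points are joined through their coordinatewise minimum, as in the natural homotopies of \cite{Krishnan}.

\begin{lem}\label{lem:metrics}
Let $K$ be a connected subcomplex of a connected simplicial complex $L$ of dimension at most $n$, and suppose the inclusion is isometric on $1$-skeleta.
Give $K$ and $L$ the path metrics $d_K,d_L$ in which every simplex is regular with unit sides.
Then $d_L\leqslant d_K\leqslant C_nd_L$ on $K$, where $C_n$ depends only on $n$.
\end{lem}
\begin{proof}
The first inequality is clear.
Identify points with their barycentric coordinates, let $\beta(p,q)=\|p-q\|_1$, and let $C=\sqrt{2(n+1)}$.
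On each simplex, the Euclidean distance lies between $\beta/C$ and $\beta$.
Hence $\beta\leqslant Cd_L$ everywhere.
The graph distance from a fixed vertex, extended affinely over simplices, is $C$-Lipschitz on each simplex.
Hence the graph distance between two vertices is at most $C$ times their $d_L$-distance.
Fix $p,q\in K$.

\vspace{.05in}
\textit{supports meet}:
The coordinatewise minimum of $p$ and $q$ has mass $1-\beta(p,q)/2>0$.
Rescale it to a point $r$ of mass one.
Then $r$ lies in both support simplices, and $\beta(p,r)$ and $\beta(q,r)$ are at most $\beta(p,q)$.
So $d_K(p,q)\leqslant2\beta(p,q)\leqslant2Cd_L(p,q)$.

\vspace{.05in}
\textit{supports are disjoint}:
Now $\beta(p,q)=2$, so $d_L(p,q)\geqslant2/C$.
Choose vertices $x,y$ in the supports of $p,q$.
Their graph distances in $K$ and in $L$ agree, so
$$d_K(p,q)\leqslant2+Cd_L(x,y)\leqslant2+2C+Cd_L(p,q)\leqslant(C^2+2C)\,d_L(p,q).\qedhere$$
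\end{proof}

\end{document}
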